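\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\Real}{\mathbb R}
\newcommand{\ul}{\underline}

\begin{document}
\title[Hypersonic flow past a large curved wedge]
{Hypersonic flow past a large curved wedge and the extinction of the shock: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hypersonic flow; potential flow; global attached shock; stream function; shock polar}
\subjclass[2020]{35L50, 35L67, 35Q31, 76K05, 76L05}

\begin{abstract}
Hu and Qu showed that a steady potential flow of large Mach number past a curved wedge has a global attached shock with a smooth flow behind it, even when the wedge is far from straight. We give a short proof of their two theorems. When the height and the stream function are the independent variables, the wall and the shock both become fixed straight lines. For a wedge without convexity, one contraction argument then gives the whole flow, from the tip to infinity. For a convex wedge we continue this flow inside an invariant rectangle of states. An explicit formula for the reflection coefficient of the shock replaces the computer algebra of the original proof. It also gives the extinction of the shock for every adiabatic index $\gamma\in(1,3)$, which Hu and Qu obtained for $\gamma=2$.
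\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A uniform supersonic stream that meets a sharp wedge is turned by a shock issuing from the tip. At large Mach number the shock lies close to the wall, and the gas between them forms a thin layer \cite{CF,HP}. Hu and Qu \cite{HQ} proved that, for potential flow, this layer remains smooth up to infinity even if the wall is far from straight, and they found its limit there. The purpose of this paper is to prove their results by a simpler method.

Steady plane potential flow is governed by
\begin{equation}\label{euler}
(\rho u)_x+(\rho v)_y=0,\qquad v_x-u_y=0,
\end{equation}
where $(u,v)$ is the velocity and $\rho$ the density. The pressure is $p=A\rho^\gamma$, with $A>0$ and $\gamma\in(1,3)$ fixed, and $c^2=A\gamma\rho^{\gamma-1}$. The density is a function of the speed $q=\sqrt{u^2+v^2}$ through Bernoulli's law
\begin{equation}\label{bernoulli}
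q^2+\frac{c^2}{\kappa}=2\mathbf B=\bar q^{\,2},\qquad \kappa:=\frac{\gamma-1}{2}\in(0,1).
\end{equation}
The incoming state is $(\rho,u,v)=(\ul\rho,\ul u,0)$, with Mach number $\ul{\mathbf M}=\ul u/\ul c$. The wall $\mathsf W$ is the graph of a function $f\in C^2([0,\infty))$ with $f(0)=0$. As in \cite{HQ}, two classes of walls are considered.
\begin{description}
\item[Case A (no convexity)] For some positive constants $\ul f,\bar f,a,B$,
\begin{equation}\label{caseA}
\ul f\le f'\le\bar f<\sqrt{\frac2{\gamma-1}},\qquad |f''(x)|\le\frac{B}{(1+x)^{1+a}}.
\end{equation}
\item[Case B (convex wedge)]
\begin{equation}\label{caseB}
f''\le0,\qquad 0<f'(0)<\sqrt{\frac2{\gamma-1}},\qquad 0\le\lim_{x\to\infty}f'(x)<\sqrt{\frac{3-\gamma}{\gamma-1}}.
\end{equation}
\end{description}
In both cases $f_\infty:=\lim_{x\to\infty}f'(x)$ exists.

\medskip
\noindent{\bf Problem (free boundary problem).} Find a shock $\mathsf S:y=\phi(x)$, with $\phi\in C^2([0,\infty))$, $\phi(0)=0$ and $\phi>f$ for $x>0$, and a supersonic solution $(u,v)\in C^1(\bar\Omega)$ of \eqref{euler}--\eqref{bernoulli} in $\Omega=\{x>0,\ f(x)<y<\phi(x)\}$, such that
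\begin{gather}
v=uf'\quad\text{on }\mathsf W,\label{slip}\\
(\rho u-\ul\rho\,\ul u)\phi'=\rho v,\qquad v\phi'=\ul u-u,\qquad \rho>\ul\rho\quad\text{on }\mathsf S.\label{RH}
\end{gather}
The conditions \eqref{RH} are the Rankine--Hugoniot relations and the entropy condition. Extended by the incoming state above $\mathsf S$, a solution of the Problem is a global piecewise smooth flow with an attached shock.

\begin{thm}\label{thmA}
Let $f$ be as in Case A and fix $\mathbf B$. There are constants $\mathbf M_1>1$ and $C$, depending only on the wall and $\mathbf B$, such that the Problem has a solution whenever $\ul{\mathbf M}>\mathbf M_1$. It satisfies
\begin{equation}\label{limits}
\lim_{\substack{x\to\infty\\ (x,y)\in\Omega}}(u,v)=(u_\infty,v_\infty),\qquad
\lim_{x\to\infty}\phi'(x)=\frac{\ul u-u_\infty}{v_\infty},
\end{equation}
where $(u_\infty,v_\infty)$ is the constant supersonic state behind the shock for the straight wedge $y=f_\infty x$. Moreover,
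\begin{equation}\label{thin}
0\le\phi(x)-f(x)\le C\ul\rho\,\ul u\,x,
\end{equation}
so the shock tends to the wall as $\ul{\mathbf M}\to\infty$.
\end{thm}

\begin{thm}\label{thmB}
Let $f$ be as in Case B and fix $\mathbf B$. There is $\mathbf M_1>1$ such that the Problem has a solution whenever $\ul{\mathbf M}>\mathbf M_1$. If $f_\infty>0$, it satisfies \eqref{limits}. If $f_\infty=0$, the shock dies out at infinity:
\begin{equation}\label{extinct}
\lim_{\substack{x\to\infty\\ (x,y)\in\Omega}}(u,v)=(\ul u,0),\qquad
\lim_{x\to\infty}\phi'(x)=\frac{\ul c}{\sqrt{\ul u^2-\ul c^2}}.
\end{equation}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{HQ}, with two hypotheses removed from the second. There $f$ is of class $C^3$, and \eqref{extinct} is obtained for $\gamma=2$.

Flows past nearly straight wedges were constructed in \cite{Sch,Yin,Zhang}, among other works, and convex wedges were studied by Chen \cite{Chen}. Hu \cite{Hu} and Hu and Zhang \cite{HZ} reached large curved obstacles by perturbing the limit in which the incoming density vanishes and the shock lies on the wall. A related method has since been applied to a piston problem \cite{HLZ}. The closest work to ours is \cite{HQ}. Its proof of Theorem \ref{thmA} starts from a local solution at the tip and extends it step by step. Each step uses estimates for the thickness of the layer and the lengths of the characteristics, three rescaled local problems, and a reflection estimate. Its proof of Theorem \ref{thmB} adds estimates of second derivatives and a symbolic computation on the shock polar.

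We use the same mechanism as \cite{HQ}: the layer is thin, and the shock reflects waves with a coefficient of modulus less than one. The simplification comes from two observations. First, let $\epsilon=\ul\rho\,\ul u$. The stream function $\psi$ equals $0$ on the wall and $\epsilon y$ on the shock, and in Case A the slope of the wall is a known function of $y$. In the variables $y$ and $\eta=\psi/\epsilon$ there is therefore no free boundary. The problem is a perturbation, of order $\epsilon$, of the system $\partial_\eta U=0$ in a fixed sector, and it is solved by iteration without local theory or continuation. Second, the derivatives of the Riemann invariants along the shock polar factor into sines, for every Mach number. Both the size and the sign of the reflection coefficient can be read from this formula.

The other ingredients are borrowed. The stream function is a classical coordinate in the theory of hypersonic shock layers (von Mises variables, see \cite{HP}), and a transonic shock past a wedge is fixed by a hodograph transformation in \cite{CCF}. Iterations for hyperbolic systems with dissipative boundary conditions are used in \cite{FQY,KRT}. Our proof that the derivatives of the iterates converge is the fibre contraction argument of Hirsch and Pugh \cite{HiP}. For the full Euler shock polar, the monotonicity of the Riemann variables is examined in \cite{LQ}. In Case B we keep the plan of \cite{HQ}, which is to reach a cross-section on which both families of waves are expansive and then to propagate this property. The only existence theorem that we quote is the classical local one of Li and Yu (Lemma \ref{local}), and it is needed only in Case B.

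Section \ref{sec2} treats the Riemann invariants and the shock polar, and Section \ref{sec3} the limit $\ul{\mathbf M}\to\infty$. Theorem \ref{thmA} is proved in Section \ref{sec4} and Theorem \ref{thmB} in Section \ref{sec5}.

\section{Differential relations in the flow and on the shock polar}\label{sec2}

\subsection{Riemann invariants}
For a supersonic state write $(u,v)=q(\cos\tau,\sin\tau)$, let $\omega=\arcsin(c/q)$ be the Mach angle, and put
\[
\sigma=\int_q^{\bar q}\cot\omega\,\frac{\dif q}{q},\qquad r=\tau+\sigma,\qquad s=\tau-\sigma.
\]
The integral converges, since $\cot\omega=O((\bar q-q)^{-1/2})$. By \eqref{bernoulli},
\begin{equation}\label{dsigma}
\frac{\dif q}{q}=-\sin^2\omega\,\frac{\dif\rho}{\rho},\qquad
\dif\sigma=\sin\omega\cos\omega\,\frac{\dif\rho}{\rho}.
\end{equation}
Thus $\rho$, $c$ and $\omega$ are smooth increasing functions of $\sigma$. We identify a state with the pair $U=(r,s)$. The unit derivatives along the characteristics $C^\pm$ are
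\[
\bar\partial^\pm=\cos(\tau\pm\omega)\,\partial_x+\sin(\tau\pm\omega)\,\partial_y.
\]

\begin{lem}\label{diag}
For a supersonic $C^1$ field, \eqref{euler} is equivalent to $\bar\partial^+r=\bar\partial^-s=0$. This remains true if $\partial_x,\partial_y$ are replaced throughout by any two vector fields.
\end{lem}

\begin{proof}
Let $\partial^0=\cos\tau\,\partial_x+\sin\tau\,\partial_y$ and $\partial^\perp=-\sin\tau\,\partial_x+\cos\tau\,\partial_y$. By \eqref{dsigma},
\[
v_x-u_y=q(\partial^0\tau+\tan\omega\,\partial^\perp\sigma),\qquad
(\rho u)_x+(\rho v)_y=\rho q(\partial^\perp\tau+\cot\omega\,\partial^0\sigma).
\]
Since $\bar\partial^\pm=\cos\omega\,\partial^0\pm\sin\omega\,\partial^\perp$, it follows that
\[
\bar\partial^\pm(\tau\pm\sigma)=\frac{\cos\omega}{q}(v_x-u_y)\pm\frac{\sin\omega}{\rho q}\bigl((\rho u)_x+(\rho v)_y\bigr).
\]
Only the chain rule for first derivatives has been used.
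\end{proof}

\subsection{The shock polar}
Let $\chi=\arctan\phi'\in(0,\pi/2)$ be the shock angle, and put $\delta=\chi-\tau$ and $\ell=\log(\rho/\ul\rho)$. The conditions \eqref{RH} say that the tangential velocity and the normal mass flux are continuous and that the density increases:
\begin{equation}\label{RH2}
q\cos\delta=\ul u\cos\chi,\qquad \tan\delta=\me^{-\ell}\tan\chi,\qquad \ell>0.
\end{equation}
The normal velocities are $\ul n=\ul u\sin\chi$ and $n=q\sin\delta=\me^{-\ell}\ul n$, and $c=\me^{\kappa\ell}\ul c$. Bernoulli's law becomes
\begin{equation}\label{jump}
\ul u^2-q^2=\ul n^2(1-\me^{-2\ell})=\frac{c^2}{\kappa}(1-\me^{-2\kappa\ell}).
\end{equation}
In terms of the increasing function $E(z)=(\me^z-1)/z=\int_0^1\me^{z\xi}\dif\xi$, this gives
\begin{equation}\label{normal}
\frac{\ul n^2}{\ul c^2}=\frac{E(2\kappa\ell)}{E(-2\ell)},\qquad
\frac{n^2}{c^2}=\frac{E(-2\kappa\ell)}{E(2\ell)}<1.
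\end{equation}
The first quotient increases from $1$ to $\infty$, with positive derivative, as $\ell$ runs over $(0,\infty)$. Hence each $\chi\in(\ul\omega,\pi/2)$, where $\ul\omega$ is the incoming Mach angle, determines exactly one state behind the shock. This state depends smoothly on $\chi$, its density increases with $\chi$, and it tends to the incoming state as $\chi\downarrow\ul\omega$. The supersonic states therefore form an arc $\Gamma$ issuing from the incoming state. By \eqref{RH2} and \eqref{normal},
\begin{equation}\label{lax}
0<\delta<\min\{\chi,\omega\}\quad\text{on }\Gamma.
\end{equation}

\begin{lem}[Reflection coefficient]\label{polar}
Along $\Gamma$, with $h=1/(\sin\chi\cos\chi)$,
\begin{equation}\label{rs}
\frac{\dif r}{\dif\chi}=h\sin\tau\,\frac{\sin(\omega+\chi)}{\sin(\omega-\delta)},\qquad
\frac{\dif s}{\dif\chi}=h\sin\tau\,\frac{\sin(\omega-\chi)}{\sin(\omega+\delta)}.
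\end{equation}
Consequently $r$ and $\tau$ increase strictly with $\chi$, and $\Gamma$ is a smooth graph $s=H(r)$ with
\begin{equation}\label{Hprime}
H'=\frac{\sin(\omega-\chi)}{\sin(\omega+\chi)}\cdot\frac{\sin(\omega-\delta)}{\sin(\omega+\delta)}\in(-1,1).
\end{equation}
\end{lem}

\begin{proof}
Differentiate \eqref{RH2} logarithmically in $\chi$ and use \eqref{dsigma}:
\[
\ell'\sin^2\omega+\delta'\tan\delta=h\sin^2\chi,\qquad \delta'=(h-\ell')\sin\delta\cos\delta.
\]
Eliminating $\delta'$, we find
\[
\ell'=h\,\frac{\sin^2\chi-\sin^2\delta}{\sin^2\omega-\sin^2\delta}
=\frac{h\sin\tau\sin(\chi+\delta)}{\sin(\omega-\delta)\sin(\omega+\delta)}.
\]
Since $\tau'=1-\delta'$ and $\sigma'=\ell'\sin\omega\cos\omega$,
\begin{align*}
(\tau\pm\sigma)'&=h(\sin\chi\cos\chi-\sin\delta\cos\delta)+\ell'(\sin\delta\cos\delta\pm\sin\omega\cos\omega)\\
&=h\sin\tau\cos(\chi+\delta)\pm\ell'\sin(\omega\pm\delta)\cos(\omega\mp\delta)\\
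&=h\sin\tau\,\bigl[\cos(\chi+\delta)\pm\sin(\chi+\delta)\cot(\omega\mp\delta)\bigr],
\end{align*}
which is \eqref{rs}. As $\omega,\chi,\delta\in(0,\pi/2)$ and $\delta<\omega$, we have $r'>0$, and both factors in \eqref{Hprime} have modulus less than one. Finally, $2\tau'=(1+H')r'>0$.
\end{proof}

\section{The limit of infinite Mach number}\label{sec3}

Set $\epsilon=\ul\rho\,\ul u$. For a supersonic incoming flow with $\mathbf B$ fixed, $\ul{\mathbf M}\to\infty$ is equivalent to $\epsilon\to0$, and then $\ul c\to0$ and $\ul u\to\bar q$. It therefore suffices to prove the theorems for small $\epsilon$. Note that $\Gamma$ and $H$ depend on $\epsilon$.

By Lemma \ref{polar}, $\Gamma$ contains at most one state with a given flow angle $\tau>0$. We denote it by $U^\epsilon(\tau)$; it is the supersonic solution for the straight wedge of angle $\tau$. We let $U^\epsilon(0)$ be the incoming state.

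Put $\tau_*=\arctan\kappa^{-1/2}$. For $0\le\tau<\tau_*$ let $U^0(\tau)=(r^0(\tau),s^0(\tau))$ be the state with flow angle $\tau$ and speed $\bar q\cos\tau$. This is the limit solution of \cite{Hu,HZ,HQ}. By \eqref{bernoulli} its Mach angle is given by $\sin\omega^0=\sqrt\kappa\tan\tau<1$. The function $U^0$ is continuous on $[0,\tau_*)$, and
\begin{equation}\label{limitder}
\frac{\dif r^0}{\dif\tau}=1+\frac{\tan\tau}{\tan\omega^0},\qquad
\frac{\dif s^0}{\dif\tau}=1-\frac{\tan\tau}{\tan\omega^0}\qquad(0<\tau<\tau_*).
\end{equation}
Clearly $U^\epsilon(0)\to U^0(0)=(0,0)$.

\begin{lem}\label{limit}
Let $0<\tau_a<\tau_b<\tau_*$. For small $\epsilon$, $U^\epsilon(\tau)$ is defined for all $\tau\in[0,\tau_b]$. Uniformly for $\tau\in[\tau_a,\tau_b]$, the state $U^\epsilon(\tau)$ tends to $U^0(\tau)$ and its shock angle tends to $\tau$. On this part of $\Gamma$ we have $|H'|\le K$, with $K\in(0,1)$ independent of small $\epsilon$.
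\end{lem}

\begin{proof}
Fix $\chi_b\in(\tau_b,\tau_*)$. Uniformly for $\chi\in[\tau_a,\chi_b]$ we have $\ul n/\ul c\to\infty$, so $\ell\to\infty$ by \eqref{normal}. Then \eqref{RH2} gives $\delta\to0$ and $q\to\bar q\cos\chi$. In particular, for small $\epsilon$ the state with $\chi=\chi_b$ is supersonic and has $\tau>\tau_b$. Along $\Gamma$ the angle $\tau$ increases from $0$ and is less than $\chi$. Hence it takes all values in $(0,\tau_b]$, and $\tau\in[\tau_a,\tau_b]$ implies $\chi\in[\tau_a,\chi_b]$. This proves the convergence. On this part of $\Gamma$ the angles $\chi$ and $\omega$ stay in a fixed compact subset of $(0,\pi/2)$, so the first factor in \eqref{Hprime} stays away from $\pm1$.
\end{proof}

\section{The global shock for a wedge without convexity}\label{sec4}

In this section $f$ is as in Case A, and $C$ denotes constants independent of $\epsilon$.

\subsection{The coordinates \texorpdfstring{$(y,\eta)$}{(y, eta)}}
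The inclination of the wall at height $y\ge0$ is $\Theta(y)=\arctan f'(f^{-1}(y))$. By \eqref{caseA} it ranges in a compact subset of $(0,\tau_*)$, and the continuous function
\begin{equation}\label{g}
g(y):=2(1+y)\Theta'(y)\quad\text{tends to $0$ as }y\to\infty.
\end{equation}

To find the transformed problem, suppose for the moment that we have a solution with $v>0$. Define $\psi$ by $\dif\psi=\rho u\,\dif y-\rho v\,\dif x$ and $\psi(0,0)=0$. Then $\psi=0$ on $\mathsf W$ by \eqref{slip}, and $\psi=\epsilon y$ on $\mathsf S$ by \eqref{RH}. In the variables $y$ and $\eta=\psi/\epsilon$, the layer is the sector
\[
D=\{(y,\eta):0\le\eta\le y\}.
\]
The physical derivatives $\partial_x$ and $\partial_y$ become the vector fields
\begin{equation}\label{fields}
X_1=-\frac{\rho v}{\epsilon}\,\partial_\eta,\qquad X_2=\partial_y+\frac{\rho u}{\epsilon}\,\partial_\eta,
\end{equation}
and, with $a_\pm(U):=\pm\sin(\tau\pm\omega)/(\rho c)$,
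\begin{equation}\label{chardir}
\cos(\tau\pm\omega)X_1+\sin(\tau\pm\omega)X_2=\pm\frac{\rho c}{\epsilon}\bigl(\partial_\eta+\epsilon a_\pm(U)\partial_y\bigr).
\end{equation}
By Lemmas \ref{diag} and \ref{polar} we are led to the problem
\begin{equation}\label{fixed}
\begin{cases}
r_\eta+\epsilon a_+(U)r_y=0,\quad s_\eta+\epsilon a_-(U)s_y=0&\text{in }D,\\
r+s=2\Theta(y)&\text{on }\eta=0,\\
s=H(r)&\text{on }\eta=y.
\end{cases}
\end{equation}

\subsection{Solution of the fixed boundary problem}
We first solve \eqref{fixed} with coefficients defined for all $U$.

\begin{lem}\label{main}
Let $a_\pm\in C_c^\infty(\Real^2)$ and $K\in(0,1)$ be arbitrary. There are $\epsilon_0,C>0$, depending only on $a_\pm$, $K$ and $\sup|g|$, with the following property. If $0<\epsilon<\epsilon_0$, $H\in C^1(\Real)$ and $|H'|\le K$, then \eqref{fixed} has a solution $U\in C^1(D)$ for which
\[
V=(V^+,V^-):=(1+y)(r_y,s_y)
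\]
is bounded by $C$ and tends to $0$ as $y\to\infty$, uniformly in $\eta$. Moreover, for each $(y,\eta)\in D$ there are numbers $y_\pm$ and $I_\pm$, with $|y_\pm-y|\le C\epsilon y$ and $|I_\pm-1|\le C\epsilon$, such that
\begin{equation}\label{reflect}
\begin{aligned}
V^+(y,\eta)&=I_+\bigl(g(y_+)-V^-(y_+,0)\bigr),\\
V^-(y,\eta)&=I_-\,H'(r(y_-,y_-))\,V^+(y_-,y_-).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Give $\Real^2$ the norm $|(r,s)|=\max\{K|r|,|s|\}$, and let $\|\cdot\|$ be the corresponding supremum norm on $D$. Put $k=(1+K)/2$ and $L=(1+\sup|g|)/(1-K)$, so that $K(\sup|g|+L)\le L-1$. Let $\mathcal S$ be the set of bounded continuous $U:D\to\Real^2$ that are $L$-Lipschitz in $y$. Let $\mathcal B$ be the set of continuous $V:D\to\Real^2$ that vanish at infinity and satisfy $\|V\|\le L$. Both sets are complete for $\|\cdot\|$. Call $U$ \emph{regular} if $U\in\mathcal S\cap C^1(D)$ and $(1+y)U_y\in\mathcal B$.

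\smallskip
\emph{Step 1: the iteration.} For $U\in\mathcal S$ and $(y,\eta)\in D$, let $Y_\pm(\xi)$ solve
\[
\frac{\dif Y_\pm}{\dif\xi}=\epsilon a_\pm(U(Y_\pm,\xi)),\qquad Y_\pm(\eta)=y.
\]
Assume $\epsilon|a_\pm|\le1/4$. Followed downwards in $\xi$, the curve $(Y_+,\xi)$ stays in $D$ and ends at a point $(y_+,0)$. Followed upwards, the curve $(Y_-,\xi)$ stays in $D$ until it meets the diagonal transversally at a point $(y_-,y_-)$. On each of these arcs $\xi$ varies by at most $2y$, so
\begin{equation}\label{short}
|Y_\pm-y|\le C\epsilon y,\qquad Y_\pm\ge\frac y2,\qquad \int\frac{\dif\xi}{1+Y_\pm}\le4.
\end{equation}
Define $TU=(\tilde r,\tilde s)$ by
\begin{equation}\label{T}
\tilde r(y,\eta)=2\Theta(y_+)-s(y_+,0),\qquad \tilde s(y,\eta)=H(\tilde r(y_-,y_-)).
\end{equation}
If $U$ is regular, then $TU$ is bounded, belongs to $C^1(D)$, and satisfies
\begin{equation}\label{linear}
\tilde r_\eta+\epsilon a_+(U)\tilde r_y=0,\qquad \tilde s_\eta+\epsilon a_-(U)\tilde s_y=0.
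\end{equation}

\smallskip
\emph{Step 2: the derivative of $TU$.} For $U\in\mathcal S$ and $V\in\mathcal B$ define $T_UV=(\tilde V^+,\tilde V^-)$ by
\begin{equation}\label{TV}
\begin{aligned}
\tilde V^+(y,\eta)&=I_+\bigl(g(y_+)-V^-(y_+,0)\bigr),\\
\tilde V^-(y,\eta)&=I_-\,H'(\tilde r(y_-,y_-))\,\tilde V^+(y_-,y_-),
\end{aligned}
\end{equation}
where, with the integrals taken along the two arcs,
\begin{align*}
I_+&=\frac{1+y}{1+y_+}\exp\Bigl(-\epsilon\int_0^\eta\frac{\nabla a_+(U)\cdot V}{1+Y_+}\,\dif\xi\Bigr),\\
I_-&=\frac{1+y}{1+y_-}\cdot\frac{1-\epsilon a_+(U(y_-,y_-))}{1-\epsilon a_-(U(y_-,y_-))}
\exp\Bigl(\epsilon\int_\eta^{y_-}\frac{\nabla a_-(U)\cdot V}{1+Y_-}\,\dif\xi\Bigr).
\end{align*}
If $U$ is regular and $V=(1+y)U_y$, differentiating \eqref{T} gives
\begin{equation}\label{chain}
(1+y)(TU)_y=T_UV.
\end{equation}
Indeed, the exponentials are the values of $\partial Y_\pm/\partial y$ at the ends of the arcs. The factor $(1-\epsilon a_-)^{-1}$ comes from differentiating $Y_-(y_-)=y_-$, and the derivative of $\tilde r$ along the diagonal is $(1-\epsilon a_+)\tilde r_y$ by \eqref{linear}.

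By \eqref{short}, $|I_\pm-1|\le C\epsilon$, and $I_\pm$ is $C\epsilon$-Lipschitz as a function of $V\in\mathcal B$. Hence, for small $\epsilon$ and $V,\hat V\in\mathcal B$,
\begin{gather*}
\|T_UV\|\le(1+C\epsilon)K(\sup|g|+L)\le L,\\
\|T_UV-T_U\hat V\|\le(K+C\epsilon)\|V-\hat V\|\le k\|V-\hat V\|.
\end{gather*}
Also $T_UV$ is continuous, and
\begin{equation}\label{tail}
|T_UV(y,\eta)|\le C\sup\bigl\{|g(y')|+|V(y',\eta')|:(y',\eta')\in D,\ y'\ge y/4\bigr\}.
\end{equation}
In view of \eqref{g}, $T_U$ is a contraction of $\mathcal B$ for every $U\in\mathcal S$. By \eqref{chain}, $T$ maps regular functions to regular functions.

\smallskip
\emph{Step 3: convergence of the iterates.} Let $U$ and $\hat U$ be regular, and write $TU-T\hat U=(d^+,d^-)$. By \eqref{linear}, the $\xi$-derivative of $d^+$ along a curve $Y_+$ of $\hat U$ is $\epsilon(a_+(\hat U)-a_+(U))\tilde r_y$. Its modulus is at most $C\epsilon\|U-\hat U\|/(1+Y_+)$. The same holds for $d^-$ along the curves $Y_-$. On the boundary, $|d^+|\le\|U-\hat U\|$ for $\eta=0$ and $|d^-|\le K|d^+|$ for $\eta=y$. So \eqref{short} gives
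\[
\sup|d^+|\le(1+C\epsilon)\|U-\hat U\|,\qquad \sup|d^-|\le K\sup|d^+|+C\epsilon\|U-\hat U\|.
\]
Thus $\|TU-T\hat U\|\le k\|U-\hat U\|$ for small $\epsilon$. The regular functions $U_0=0$, $U_{n+1}=TU_n$ therefore converge uniformly to some $U\in\mathcal S$.

\smallskip
\emph{Step 4: convergence of the derivatives.} Let $V\in\mathcal B$ be the fixed point of $T_U$, and put $V_n=(1+y)\partial_yU_n$. By \eqref{chain},
\[
\|V_{n+1}-V\|\le k\|V_n-V\|+\|T_{U_n}V-T_UV\|.
\]
By Gronwall's inequality, the curves $Y_\pm$ of $U_n$ and their end points converge to those of $U$, uniformly for bounded $y$. Hence $TU_n\to TU$ and $T_{U_n}V\to T_UV$ uniformly for bounded $y$. By \eqref{tail}, the second convergence is uniform on all of $D$. It follows that $TU=U$ and $V_n\to V$ uniformly. By \eqref{linear}, $\partial_\eta U_n$ converges uniformly as well. So $U\in C^1(D)$ solves \eqref{fixed}, and $(1+y)U_y=V$. The identity $V=T_UV$ is \eqref{reflect}.
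\end{proof}

\subsection{Global existence and asymptotic behaviour}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $0<\tau_a<\arctan\ul f$ and $\arctan\bar f<\tau_b<\tau_*$. Let $\mathcal K$ be a compact neighbourhood of the curve $U^0([\tau_a,\tau_b])$ consisting of supersonic states with $\rho,u,v>0$. Modify $a_\pm$ outside $\mathcal K$, independently of $\epsilon$, so that $a_\pm\in C_c^\infty(\Real^2)$. Keep $H$ on the interval corresponding to $\tau_a\le\tau\le\tau_b$, and continue it affinely to a $C^1$ function on $\Real$. By Lemma \ref{limit}, $|H'|\le K<1$. For small $\epsilon$, Lemma \ref{main} gives a solution $U$ of the modified problem.

\smallskip
\emph{The modifications have no effect.} Let $N(y)=\max_\eta|V(y,\eta)|\le C$. By the equations, $|U_\eta|\le C\epsilon N(y)/(1+y)$, so $U(y,\cdot)$ varies by at most $C\epsilon N(y)$ on $[0,y]$. The boundary conditions then give
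\[
|r+s-2\Theta(y)|+|s-H(r)|\le C\epsilon N(y)\quad\text{in }D.
\]
The state $U^\epsilon(\Theta(y))$ makes the left side vanish, and $1+H'\ge1-K$. Therefore
\begin{equation}\label{close}
|U(y,\eta)-U^\epsilon(\Theta(y))|\le C\epsilon N(y).
\end{equation}
By Lemma \ref{limit}, for small $\epsilon$ we have $U\in\mathcal K$ and $\tau_a<\tau<\tau_b$ everywhere. So $U$ solves \eqref{fixed} with the original coefficients, and $U(y,y)\in\Gamma$.

\smallskip
\emph{Return to the physical plane.} Define $X_1,X_2$ by \eqref{fields}. By \eqref{chardir} and Lemma \ref{diag},
\begin{equation}\label{eulerX}
X_1(\rho u)+X_2(\rho v)=0,\qquad X_1v-X_2u=0.
\end{equation}
Multiplied by $\epsilon/(\rho v)^2$, the first equation reads $\partial_y(-\epsilon/(\rho v))=\partial_\eta(u/v)$. Hence there is $x\in C^2(D)$ with
\[
x(0,0)=0,\qquad x_y=\frac uv,\qquad x_\eta=-\frac{\epsilon}{\rho v}<0.
\]
Since $x_\eta<0$, the map $(y,\eta)\mapsto(x,y)$ is a diffeomorphism of $D$ onto the region $\{y\ge0,\ x(y,y)\le x\le x(y,0)\}$. It carries $X_1,X_2$ to $\partial_x,\partial_y$, so \eqref{eulerX} becomes \eqref{euler}.

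Along $\eta=0$ we have $\tau=\Theta(y)$ and $\dif x/\dif y=\cot\Theta(y)$. This side is therefore mapped onto $\mathsf W$, and \eqref{slip} holds. Along $\eta=y$ the state lies on $\Gamma$, so
\[
\frac{\dif x}{\dif y}=\frac{\rho u-\epsilon}{\rho v}=\cot\chi.
\]
Here $\chi$ is the shock angle of that state; it is a $C^1$ function of $y$ with values in a compact subset of $(0,\pi/2)$. This side is therefore mapped onto a $C^2$ graph $y=\phi(x)$, $x\ge0$, on which \eqref{RH} holds. The Problem is solved.

\smallskip
\emph{Asymptotics.} At height $y=\phi(x)$ we have $f^{-1}(y)-x=\epsilon\int_0^y(\rho v)^{-1}\dif\eta\le C\epsilon y$. Thus $\phi-f\le C\epsilon\phi$, which gives \eqref{thin} for small $\epsilon$ because $f\le\bar fx$. If $x\to\infty$ in $\bar\Omega$, then $y\to\infty$, $N(y)\to0$ and $\Theta(y)\to\arctan f_\infty$. So \eqref{close} gives the first limit in \eqref{limits}. The second follows from $v\phi'=\ul u-u$.
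\end{proof}

\section{The convex wedge and the extinction of the shock}\label{sec5}

Let $f$ be as in Case B. A linear $f$ belongs to Case A, so we assume $f'(0)>f_\infty$. Put $\tau_\infty=\arctan f_\infty$. The last condition in \eqref{caseB} says that $\sin^2\tau_\infty<1-\kappa$.

\subsection{The sign of the reflection coefficient}

\begin{lem}\label{sign}
Let $\tau_1\in(0,\tau_*)$ satisfy $\sin^2\tau_1<1-\kappa$. If $\epsilon$ is small, then $H'<0$ on the whole arc $0<\tau\le\tau_1$ of $\Gamma$.
\end{lem}

\begin{proof}
By \eqref{lax} and \eqref{Hprime}, $H'<0$ means $\omega<\chi$, that is, $c^2\ul u^2<\ul n^2q^2$. Substituting $c^2$ and $q^2$ from \eqref{jump}, we obtain the equivalent inequality
\[
\sin^2\chi<F(\ell):=\frac1{1-\me^{-2\ell}}-\frac{\kappa}{1-\me^{-2\kappa\ell}}
=\frac{1-\kappa}2+\frac{\coth\ell-\kappa\coth\kappa\ell}{2}.
\]
Since $z\coth z$ increases for $z>0$, we have $F>(1-\kappa)/2$. This settles the states with $\sin^2\chi\le(1-\kappa)/2$. For the other states $\ul n/\ul c\to\infty$ uniformly as $\epsilon\to0$, so $\ell\to\infty$ and $F(\ell)\to1-\kappa$ uniformly. On the other hand, the largest value of $\sin^2\chi$ on the arc tends to $\sin^2\tau_1<1-\kappa$ by Lemma \ref{limit}.
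\end{proof}

Fix $\tau_1\in(\tau_\infty,\tau_*)$ so close to $\tau_\infty$ that
\begin{equation}\label{tau1}
\sin^2\tau_1<1-\kappa,\qquad \tfrac12\bigl(r^0(\tau_1)-r^0(\tau_\infty)\bigr)+\omega^0(\tau_1)<\frac\pi2.
\end{equation}
Write $U^\epsilon(\tau_\infty)=(r_\infty,s_\infty)$ and $U^\epsilon(\tau_1)=(r_1,s_1)$, and for small $\epsilon$ consider the open rectangle
\[
R=(r_\infty,r_1)\times(s_1,s_\infty).
\]
It is preserved by both boundary conditions. Indeed, Lemma \ref{sign} and the identities $r_\infty+s_\infty=2\tau_\infty$, $r_1+s_1=2\tau_1$ give
\begin{equation}\label{invariant}
\begin{aligned}
r\in(r_\infty,r_1)&\ \Longrightarrow\ H(r)\in(s_1,s_\infty),\\
s\in(s_1,s_\infty),\ \tau_w\in[\tau_\infty,\tau_1]&\ \Longrightarrow\ 2\tau_w-s\in(r_\infty,r_1).
\end{aligned}
\end{equation}
On $\bar R$, $\sigma=(r-s)/2$ lies between its values at $U^\epsilon(\tau_\infty)$ and $U^\epsilon(\tau_1)$. Also $|\tau-\tau_\infty|\le(r_1-r_\infty)/2$, because $|H'|<1$. By \eqref{tau1} and Section \ref{sec3}, for small $\epsilon$ all states in $\bar R$ are supersonic and
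\begin{equation}\label{inR}
\rho\ge\ul\rho,\qquad \omega\ge\ul\omega,\qquad |\tau-\tau_\infty|+\omega<\frac\pi2\quad\text{on }\bar R.
\end{equation}
We shall use the rotated coordinates
\[
t=x\cos\tau_\infty+y\sin\tau_\infty,\qquad \zeta=-x\sin\tau_\infty+y\cos\tau_\infty.
\]
By \eqref{inR}, the slopes $\lambda_\pm=\tan(\tau-\tau_\infty\pm\omega)$ of the characteristics are smooth on $\bar R$, and $\lambda_+-\lambda_-\ge2\ul\omega$. For a flow with values in $R$, the derivatives along a curve of slope $\lambda=\dif\zeta/\dif t$ are
\begin{equation}\label{along}
\frac{\dif r}{\dif t}=-(\lambda_+-\lambda)\,r_\zeta,\qquad \frac{\dif s}{\dif t}=(\lambda-\lambda_-)\,s_\zeta.
\end{equation}

\subsection{A cross-section on which the flow expands}
By the mean value theorem there is $x_0>0$ with $f''(x_0)<0$ and $\tau_\infty<\arctan f'(x_0)<\tau_1$. Let $y_0=f(x_0)$, and let $t_0$ be the value of $t$ at $(x_0,y_0)$. Choose $x_1>x_0$ with $f'(x_1)>0$. Multiply $f''$ by a cutoff function with values in $[0,1]$, equal to $1$ near $[0,x_0]$ and to $0$ beyond $x_1$. This gives a wall that coincides with $\mathsf W$ near $[0,x_0]$ and has slope in $[f'(x_1),f'(0)]$. It belongs to Case A. Let $U$ be the flow constructed for it in Section \ref{sec4}.

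\begin{lem}\label{start}
If $\epsilon$ is small, then $U\in R$, $r_\zeta>0$ and $s_\zeta>0$ on the cross-section $t=t_0$ of the layer.
\end{lem}

\begin{proof}
Choose $d,w>0$ such that $g\le-w$ and $\tau_\infty<\Theta<\tau_1$ on $J=[y_0-3d,y_0+3d]$. For $0<\tau\le\tau_1$ we have $\sin\omega^0=\sqrt\kappa\tan\tau<\sin\tau$. By \eqref{limitder}, $r^0$ increases strictly and $s^0$ decreases strictly on $[\tau_\infty,\tau_1]$. Hence \eqref{close} and the convergence $U^\epsilon\to U^0$ show that $U\in R$ for $y\in J$, if $\epsilon$ is small. In particular, $H'(r)<0$ on this part of the shock.

Let $P=(y,\eta)$ with $y\in J$ at distance at least $d/2$ from the ends of $J$. Substituting the second relation of \eqref{reflect} into the first, we obtain, for small $\epsilon$,
\[
V^+(P)\le-\frac w2+k_PV^+(P'),\qquad 0<k_P\le k=\frac{1+K}2,
\]
where the heights of $P$ and $P'$ differ by at most $C\epsilon$. Fix $j\ge1$, independent of $\epsilon$, with $k^j\sup|V^+|<w/2$. If $\epsilon$ is small and $|y-y_0|\le2d$, the inequality can be applied $j$ times, and it gives $V^+(P)<0$. The second relation of \eqref{reflect} then gives $V^->0$ for $|y-y_0|\le d$.

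The lines $\eta=\text{const}$ are the streamlines. Along them we thus have $\dif r/\dif t<0<\dif s/\dif t$ for $|y-y_0|\le d$. By \eqref{along}, $r_\zeta>0$ and $s_\zeta>0$ there. Finally, by \eqref{thin}, the cross-section $t=t_0$ shrinks to the point $(x_0,y_0)$ as $\epsilon\to0$.
\end{proof}

\subsection{Continuation to infinity}
From now on $\epsilon$ is fixed, and constants may depend on it. Write the original wall as $\zeta=b(t)$. For $t\ge t_0$ its inclination $\tau_w(t)$ to the $x$-axis is nonincreasing, lies in $[\tau_\infty,\tau_1]$, and tends to $\tau_\infty$. Let $\lambda_S(r)=\tan(\chi-\tau_\infty)$, where $\chi$ is the shock angle of the state $(r,H(r))$. We keep the flow $U$ for $t\le t_0$, and for $t\ge t_0$ we solve
\begin{equation}\label{ibvp}
\begin{cases}
r_t+\lambda_+r_\zeta=0,\quad s_t+\lambda_-s_\zeta=0&\text{for }b(t)\le\zeta\le Z(t),\\
r=2\tau_w(t)-s&\text{on }\zeta=b(t),\\
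s=H(r),\quad Z'=\lambda_S(r)&\text{on }\zeta=Z(t).
\end{cases}
\end{equation}
For states in $R$ that satisfy the respective boundary conditions, \eqref{lax} and \eqref{inR} give
\begin{equation}\label{nonchar}
\lambda_-<b'<\lambda_+,\qquad \lambda_-<\tan(\tau-\tau_\infty)<\lambda_S<\lambda_+.
\end{equation}
We use the classical local theory of Li and Yu in the following form.

\begin{lem}[Local existence and continuation \cite{LY}; see also \cite{Li}]\label{local}
Consider a problem of the form \eqref{ibvp} for states in an open rectangle $R$, with $\lambda_\pm,H,\lambda_S$ smooth, $b\in C^2$, $\tau_w\in C^1$, and both boundary slopes strictly between $\lambda_-$ and $\lambda_+$. Let $Z(t_0)>b(t_0)$. Let the data at $t=t_0$ be of class $C^1$, take values in $R$, and satisfy the compatibility conditions of orders zero and one at both ends. Then there is a unique solution, with $(r,s)\in C^1$ valued in $R$ and $Z\in C^2$, on a maximal interval $[t_0,t_*)$. If $t_*<\infty$, then $\inf(Z-b)=0$, or the values of $(r,s)$ lie in no compact subset of $R$, or $(r_\zeta,s_\zeta)$ is unbounded.
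\end{lem}

The data of Lemma \ref{start} are compatible, since they are the trace of a solution.

\begin{lem}\label{global}
For these data $t_*=\infty$, and $r_\zeta\ge0$, $s_\zeta\ge0$ everywhere.
\end{lem}

\begin{proof}
Differentiate the boundary conditions by means of \eqref{along}:
\begin{equation}\label{bdry}
\begin{aligned}
(\lambda_+-b')\,r_\zeta&=(b'-\lambda_-)\,s_\zeta+2|\tau_w'|&&\text{on }\mathsf W,\\
(\lambda_S-\lambda_-)\,s_\zeta&=|H'|\,(\lambda_+-\lambda_S)\,r_\zeta&&\text{on }\mathsf S.
\end{aligned}
\end{equation}
Here we used $\tau_w'\le0$ and $H'<0$. Next, $r$ is constant along $C^+$ and $s$ along $C^-$. Differentiating with respect to the starting point of the characteristic gives
\begin{equation}\label{transport}
r_\zeta(P)=r_\zeta(P')\,\me^{-\int\partial_\zeta\lambda_+\dif t},\qquad
s_\zeta(P)=s_\zeta(P')\,\me^{-\int\partial_\zeta\lambda_-\dif t},
\end{equation}
for an arc of $C^+$, respectively $C^-$, from $P'$ to $P$. By \eqref{nonchar}, a backward $C^+$ can leave the layer only through $\mathsf W$, and a backward $C^-$ only through $\mathsf S$. From any point, the backward path that changes family at each boundary reaches $t=t_0$ after finitely many reflections. So \eqref{bdry} and \eqref{transport} give $r_\zeta,s_\zeta\ge0$. In particular $\tau_\zeta\ge0$, so $\tau\ge\tau_w$ on the shock. By \eqref{nonchar}, the width $Z-b$ increases.

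The exponentials in \eqref{transport} are bounded when $P'$ precedes $P$. Indeed, $\partial\lambda_+/\partial r>0$ because $\omega$ increases with $\sigma$. Hence, along $C^+$,
\[
-\partial_\zeta\lambda_+\le Cs_\zeta=\frac{C}{\lambda_+-\lambda_-}\frac{\dif s}{\dif t}\le\frac{C}{2\ul\omega}\frac{\dif s}{\dif t},
\]
and $s$ is bounded. Likewise $\partial\lambda_-/\partial s>0$, and $-\partial_\zeta\lambda_-\le-C\,\dif r/\dif t$ along $C^-$.

Suppose that $t_*<\infty$. The slopes are bounded and the width is bounded below. We can therefore choose $t'\in[t_0,t_*)$ such that no characteristic crosses the whole layer during $[t',t_*)$. Every backward path from this part of the layer reaches $t=t'$ after at most one reflection. By \eqref{bdry} and \eqref{transport}, $r_\zeta$ and $s_\zeta$ are bounded there. Moreover, each value of $r$ has the form $r(t',\zeta)$ or $2\tau_w(t)-s(t',\zeta)$ with $t\in[t',t_*]$, and each value of $s$ has the form $s(t',\zeta)$ or $H(r(t',\zeta))$. By \eqref{invariant}, $(r,s)$ stays in a compact subset of $R$. This contradicts Lemma \ref{local}.
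\end{proof}

\subsection{Asymptotic behaviour}

\begin{proof}[Proof of Theorem \ref{thmB}]
The flows for $t\le t_0$ and $t\ge t_0$ join to a $C^1$ flow with a $C^2$ shock, because the equations determine the $t$-derivatives on $t=t_0$. The state behind the shock always lies on $\Gamma$, and the shock angle is positive and bounded away from $\pi/2$. So the shock is a graph $y=\phi(x)$ over $[0,\infty)$, and the Problem is solved. It remains to show that $(r,s)\to(r_\infty,s_\infty)$ uniformly in $\zeta$ as $t\to\infty$.

By \eqref{along}, \eqref{nonchar} and Lemma \ref{global}, $r$ is nonincreasing and $s$ is nondecreasing along both boundaries. On the shock, therefore, $r\downarrow r_m\in[r_\infty,r_1)$ and $s\uparrow s_m$. Here $(r_m,s_m)\in\Gamma$ if $r_m>r_\infty$, and $s_m=s_\infty$ if $r_m=r_\infty$.

The stream function vanishes on the wall, and $\psi_\zeta=\rho q\cos(\tau-\tau_\infty)>0$. So $\psi\ge0$ in the layer. Since $\bar\partial^-\psi=-\rho c\le-\ul\rho\,\ul c$, every forward $C^-$ from the shock reaches the wall. Thus each value of $s$ on the shock is later taken on the wall. As $s$ is nondecreasing in $\zeta$ and along the wall, it follows that $s\to s_m$ uniformly. On the wall, consequently, $r\to2\tau_\infty-s_m$.

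Suppose that $r_m>r_\infty$. Then $r_m+s_m>2\tau_\infty$ by Lemma \ref{polar}, and $\lambda_S(r_m)<\lambda_+(r_m,s_m)$ by \eqref{nonchar}. Choose $\hat r$ such that
\[
2\tau_\infty-s_m<\hat r<r_m,\qquad \lambda_S(r_m)<\lambda_+(\hat r,s_m).
\]
For large $t$ we have $r<\hat r$ on the wall and $r>\hat r$ on the shock, so $r=\hat r$ at some point in between. The forward $C^+$ through this point cannot meet the wall. Nor can it meet the shock, where $r\ge r_m$. It thus stays in the layer for all later $t$. But its slope tends to $\lambda_+(\hat r,s_m)$, while that of the shock tends to the smaller number $\lambda_S(r_m)$. This is impossible.

Hence $(r_m,s_m)=(r_\infty,s_\infty)$. Since $r_\infty<r(t,\zeta)\le r(t,Z(t))$, also $r\to r_\infty$ uniformly. As $t\ge x\cos\tau_\infty$ in $\bar\Omega$, the state tends to $U^\epsilon(\tau_\infty)$ when $x\to\infty$. If $f_\infty>0$, this and $v\phi'=\ul u-u$ give \eqref{limits}. If $f_\infty=0$, the limit is the incoming state and the shock angle tends to $\ul\omega$, which is \eqref{extinct}.
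\end{proof}

\end{document}
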